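# On the construction of $k$-regular maps to Grassmannians via Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelisiejew and Keneshlou constructed $k$-regular maps $\mathbb C^n\to\mathrm{Gr}(\tau,N)$ with small $N$. Their proof rests on a long, computer-assisted estimate of the dimension of certain loci in the punctual Hilbert scheme. We give a short proof of their theorem, including this estimate. It counts the entries of a Hankel matrix that are not determined by the other entries. The count is done by hand, and the only nonelementary input is Galligo's theorem on generic initial ideals.

## 1. Introduction

Fix positive integers $n,k,\tau$, and write $\mathrm{Gr}(\tau,N)$ for the Grassmannian of $\tau$-dimensional subspaces of $\mathbb C^N$. A continuous map $f\colon\mathbb C^n\to \mathrm{Gr}(\tau,N)$ is called *$k$-regular* when the sum $f(p_1)+\dots+f(p_k)$ is direct for each choice of $k$ distinct points. One wants such a map with $N$ as small as possible.

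For $\tau=1$ this is a classical question on interpolation. Obstructions come from topology [BCLZ], and constructions from finite local schemes [BJJM, MM]. Jelisiejew and Keneshlou extended the constructions to all $\tau$. The purpose of this article is to give a simpler proof of their main theorem.

**Theorem 1.1** ([JK, Theorem 1.1]). *Consider the condition*
$$k\le 8,\qquad\text{or}\qquad \tau\le2\ \text{ and }\ k\le 11. \tag{$*$}$$
*Put $N=(n-1)(k-1)+\tau k$ if $(*)$ holds, and $N=n(k-1)-1+\tau k$ if it does not. Then a $k$-regular map $\mathbb C^n\to\mathrm{Gr}(\tau,N)$ exists.*

The plan of the construction is that of [BJJM, JK], stated here in dual terms.

1. A list of $N$ polynomial maps $\mathbb C^n\to\mathbb C^\tau$ fails to define a $k$-regular map exactly when a nonzero combination of evaluations at $k$ points kills all of them.
2. An open ball is homeomorphic to $\mathbb C^n$. So only the limits of such combinations, as the points tend to the origin, need to be avoided.
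3. A general list avoids the nonzero limits once $N$ is at least the dimension of the set of limits.

The difficulty lies in bounding this dimension. Let $\mathrm{Hilb}^\tau_k(\mathbb A^n,0)$ be the locus in the punctual Hilbert scheme of $k$ points where the socle has dimension at most $\tau$. The required bound is the following.

**Theorem 1.2** (the affirmative part of [JK, Theorem 1.2]). *Under $(*)$, for every $n$ we have*
$$\dim \mathrm{Hilb}^\tau_k(\mathbb A^n,0)=(n-1)(k-1).$$

For $n=2$ this follows from Briançon's theorem [Bri], and for $\tau=1$, $k\le9$ it is proved in [BJJM]. The proof in [JK] uses the Białynicki-Birula decomposition, *Macaulay2* computations of tangent spaces, smoothability results in $\mathbb A^3$, standard forms of Gorenstein algebras, and separate analyses of several Hilbert functions. We use none of these. Along the way, [JK] also prove that $\mathrm{Hilb}_k(\mathbb A^3,0)$ is irreducible for $k\le11$. We neither use nor reprove that side result.

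### 1.1. Proof ideas

A local algebra of length $k$ with socle dimension at most $\tau$ is described by a functional $F$ on $\mathbb C[x_1,\dots,x_n]^\tau$ whose Hankel matrix $(F(\alpha\beta))_{\alpha,\beta}$ has rank $k$. Suppose that, in a corner of this matrix, the outer row depends on the other rows and the outer column depends on the other columns. Then the entry where they meet is determined by the rest. So the number of values of $F$ that are never determined in this way bounds the dimension of a family of functionals.

This count has the socle condition built in, because $F$ has only $\tau$ components. By contrast, degenerating the algebra to a monomial one usually enlarges its socle. The count yields one formula, Lemma 4.5, which treats all $n\geq3$ and all $\tau$ together. Three cases need a few further entries removed.

The observation about corners comes from coding theory, where it underlies the algorithms of Sakata [Sak] and Feng–Rao [FR]. It is a monomial relative of the description of tangent spaces to families of Gorenstein algebras by squares of ideals [IK]. Borel-fixed ideals are also used in [JK], there to bound tangent spaces.

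## 2. Preliminaries

We work over $\mathbb C$, with $R=\mathbb C[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$.

### 2.1. The punctual Hilbert scheme

We regard $\mathrm{Hilb}_k(\mathbb A^n,0)$ as the set of $\mathfrak m$-primary ideals $I\subset R$ of colength $k$. These contain $\mathfrak m^k$ and form a closed subset of a Grassmannian of $R/\mathfrak m^k$. The *socle* of $R/I$ is $(I:\mathfrak m)/I$.

The planar case has a short proof by commuting matrices, compare [Bar, Bas].

**Lemma 2.1.** *If $n\le2$, then $\dim\mathrm{Hilb}_k(\mathbb A^n,0)\le(n-1)(k-1)$.*

*Proof.* For $n=1$ there is a single ideal. For $n=2$, an ideal with a basis of $R/I$ amounts to commuting nilpotent $k\times k$ matrices $A,B$ and a cyclic vector. There are finitely many nilpotent conjugacy classes. If the centralizer of $A$ has dimension $d$, then the class of $A$ has dimension $k^2-d$, and $B$ lies in the trace-zero hyperplane of the centralizer. So these data depend on at most $k^2-1+k$ parameters, of which $k^2$ account for the basis. ∎

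### 2.2. Inverse systems and Hankel matrices

Let $P=Re_1\oplus\dots\oplus Re_\tau$. A *monomial* of $P$ is an element $\alpha e_l$, with $\alpha$ a monomial of $R$, and its degree is $\deg\alpha$.

The *Hankel matrix* of a linear functional $F\colon P\to\mathbb C$ has a row for each monomial $\alpha$ of $R$, a column for each monomial $\beta$ of $P$, and entries $F(\alpha\beta)$. Its rank, called the *rank* of $F$, is the colength of the ideal
$$I_F=\{g\in R: F(gP)=0\}.$$
We call $F$ *local* if it vanishes on $\mathfrak m^rP$ for some $r$. The local functionals of rank $k$ form a locally closed subset $X^\tau_k\subset(P/\mathfrak m^kP)^*$.

**Lemma 2.2.** *The morphism $F\mapsto I_F$ maps $X_k^\tau$ onto $\mathrm{Hilb}^\tau_k(\mathbb A^n,0)$, and all its fibers have dimension $\tau k$.*

*Proof.* Fix $I\in\mathrm{Hilb}_k(\mathbb A^n,0)$. A functional $F$ with $I_F\supset I$ is a $\tau$-tuple of functionals on $R/I$. We have $I_F=I$ exactly when their common kernel contains no nonzero ideal, that is, no nonzero socle element. This condition is open, and it can be met exactly when the socle has dimension at most $\tau$. ∎

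### 2.3. Standard monomials

Order the monomials of $R$ by degree and then reverse lexicographically, so that $x_1>\dots>x_n$ and
$$x_1^2>x_1x_2>x_2^2>x_1x_3>\cdots.$$
Order the monomials $\alpha e_l$ first by $\alpha$ and then by $e_1>\dots>e_\tau$. Both orders are compatible with multiplication.

A monomial is *standard* for an $\mathfrak m$-primary ideal $J$ if it is not the *smallest* monomial of any element of $J$. Divisors of standard monomials are standard. The standard monomials of degree at least $i$ form a basis of $(\mathfrak m^i+J)/J$.

**Theorem 2.3** (Galligo [Gal], see [Eis, §15.9]). *After a general linear change of coordinates, the set of standard monomials of $J$ is closed under replacing a factor $x_j$ by $x_i$ with $i<j$.*

This is the Borel-fixedness of the generic initial ideal, applied to the ideal of lowest-degree forms of $J$ and to the order that is opposite to ours in each degree.

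### 2.4. Free monomials

**Definition 2.4.** Let $F$ be a local functional. A pair $(\alpha,\beta)$, consisting of a row and a column, is *redundant* if there are elements
$$g=\alpha+(\text{larger monomials})\in R,\qquad v=\beta+(\text{larger monomials})\in P$$
such that $F(g\beta')=0$ for all monomials $\beta'\ge\beta$, and $F(\alpha'v)=0$ for all monomials $\alpha'\ge\alpha$. A monomial of $P$ is *free* if it is not the product $\alpha\beta$ of any redundant pair.

**Lemma 2.5.** *Two local functionals $F,F'$ that have the same redundant pairs and agree on the free monomials are equal.*

*Proof.* Otherwise there is a largest monomial on which they differ. It is not free, so it is the product of a redundant pair $(\alpha,\beta)$. Take $g$ as in Definition 2.4 for $F$, and $v$ as in that definition for $F'$. Then $F(gv)=0=F'(gv)$. But $gv=\alpha\beta+(\text{larger monomials})$, so
$$0=(F-F')(gv)=(F-F')(\alpha\beta)\neq0.\qquad ∎$$

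**Corollary 2.6.** *Let $Y\subset X^\tau_k$ be locally closed and $\mathrm{GL}_n$-stable. If every $F\in Y$ has at most $D$ free monomials in general coordinates, then $\dim Y\le D$.*

*Proof.* Pairs of total degree at least $k$ are always redundant, and the redundancy of each remaining pair is a constructible condition. So each irreducible component of $Y$ has a dense open subset $U$ on which the set of redundant pairs is constant. The connected group $\mathrm{GL}_n$ preserves the component, so a general translate of a point of $U$ lies in $U$. Hence the points of $U$ have at most $D$ free monomials. By Lemma 2.5, evaluation on these monomials is injective on $U$. ∎

## 3. Construction of regular maps to Grassmannians

This section is an elementary version of the areole argument of [BJJM, §5] and [JK, §4]. View $P$ as the space of polynomial maps $\mathbb C^n\to\mathbb C^\tau$. A *$k$-point functional* is
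$$F(v)=\sum_{i=1}^k\lambda_i(v(p_i)),$$
where the points $p_i$ are distinct and the $\lambda_i\in(\mathbb C^\tau)^*$ are not all zero. It is nonzero by interpolation. It has rank at most $k$, because $I_F$ contains the ideal of the points.

For any indices $j_1,\dots,j_k$ and any monomial $w\in P$ we have
$$F\Big(w\prod_{i=1}^k\big(x_{j_i}-x_{j_i}(p_i)\big)\Big)=0. \tag{3.1}$$
This expresses the value of $F$ on any monomial of degree at least $k$ through its values in lower degrees, with coefficients that tend to zero with the $p_i$. By induction on the degree, we obtain two facts.

* The restriction of $F$ to the space $P_{<k}$ of elements of degree less than $k$ is nonzero.
* If the points of a sequence $F_\nu$ tend to the origin and the restrictions $F_\nu|_{P_{<k}}$ converge, then $F_\nu$ converges pointwise to a functional that vanishes on $\mathfrak m^kP$.

Let $\Lambda\subset(P/\mathfrak m^kP)^*$ be the Zariski closure of the set of all such limits. It is a cone. Its elements have rank at most $k$, since the vanishing of minors passes to limits.

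**Proposition 3.2.** *If $N\ge\dim\Lambda$, then a $k$-regular map $\mathbb C^n\to\mathrm{Gr}(\tau,N)$ exists.*

*Proof.* Since $\Lambda$ is a cone, we can choose $v_1,\dots,v_N\in P$ such that no nonzero element of $\Lambda$ kills all of them. Let $f(p)\subset\mathbb C^N$ be the row space of the $\tau\times N$ matrix with columns $v_1(p),\dots,v_N(p)$. A linear relation among the $\tau k$ rows belonging to $k$ distinct points is a $k$-point functional that kills $v_1,\dots,v_N$.

Suppose that such relations occur in arbitrarily small balls around the origin. Normalize their restrictions to $P_{<k}$ to have norm one, and pass to a convergent subsequence. The limit is a nonzero element of $\Lambda$ that kills $v_1,\dots,v_N$, a contradiction.

So on some open ball the matrices have rank $\tau$, and $f$ is continuous and $k$-regular. Compose it with a homeomorphism from $\mathbb C^n$ onto this ball. ∎

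**Lemma 3.3.** *If $k\ge2$, then $\dim\Lambda\le n(k-1)-1+\tau k$.*

*Proof.* Let $C\subset(P_{\le k})^*$ be the Zariski closure of the set of restrictions of $k$-point functionals with $p_1=0$. It is irreducible, of dimension at most $n(k-1)+\tau k$. Translation by $p_1$ preserves $P_{\le k}$ and tends to the identity as $p_1\to0$. Hence restriction embeds $\Lambda$ in $C$. Every element of $\Lambda$ kills $x_1^ke_1$, but some element of $C$ does not, as $k\ge2$. ∎

## 4. The locus $\mathrm{Hilb}^\tau_k(\mathbb A^n,0)$ has the expected dimension

Call an ideal $I$ *essential* if $(I:\mathfrak m)\subset\mathfrak m^2$. The other ideals will be handled by induction in §4.4. The main step is the following.

**Proposition 4.1.** *Assume $(*)$ and $n\ge3$. Let $F\in X^\tau_k$ be such that $I_F$ is essential and $R/I_F$ has socle dimension exactly $\tau$. In general coordinates, $F$ has at most $(n-1)(k-1)+\tau k$ free monomials.*

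We keep these assumptions in §§4.1–4.3, and use general coordinates throughout.

### 4.1. Counting free monomials

Put
$$J=(I_F:\mathfrak m)=\{g\in R:F(g\,\mathfrak mP)=0\}.$$
Let $Q_i$ be the set of standard monomials of $J$ of degree $i$, and let $a_i=|Q_i|$. The ideal $J$ lies in $\mathfrak m^2$ and has colength $k-\tau$, so
$$a:=\sum_{i\ge2}a_i=k-\tau-n-1\le6. \tag{4.2}$$

For $i\ge3$, every element of $Q_i$ is divisible by $x_1$. Otherwise Theorem 2.3 would make $x_2^3$ standard, and with it all seven monomials of degrees two and three in $x_1,x_2$, contrary to (4.2). Division by $x_1$ therefore gives
$$a_2\ge a_3\ge a_4\ge\cdots.$$

Let $\phi_d$ be the number of free monomials of degree $d$, and put
$$\varepsilon_i=\phi_{i+1}-(n+\tau-1)a_i\qquad(i\ge2).$$
There are $\tau\binom{n+2}2$ monomials of degree at most two in $P$. By (4.2),
$$(n-1)(k-1)+\tau k-\tau\binom{n+2}2=(n+\tau-1)a+(2-\tau)\binom n2+\tau(\tau-1).$$
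So Proposition 4.1 follows once we prove
$$\sum_{i\ge2}\varepsilon_i\le(2-\tau)\binom n2+\tau(\tau-1). \tag{4.3}$$

Let $r(i,j)$ be the rank of the part of the Hankel matrix with rows of degree at least $i$ and columns of degree at least $j$. Call a column *$i$-standard* if, on the rows of degree at least $i$, it is not a linear combination of larger columns.

**Lemma 4.4.** *Fix $i\ge2$. There are integers $0\le b_1,\dots,b_\tau\le n$, depending on $i$, such that $x_je_l$ is $i$-standard exactly when $j\le b_l$. They satisfy*
$$b_1+\dots+b_\tau=r(i,1)-r(i,2)\le a_i.$$

*Proof.* The set of $i$-standard columns of degree one is determined by ranks of matrices, so it is constant on a dense open set of coordinate systems. We may thus assume that it is the same for all permutations of our variables. Suppose $x_je_l$ is not $i$-standard and $j<n$. Exchanging $x_j$ and $x_{j+1}$ shows that $x_{j+1}e_l$ is a combination of larger columns too. This gives the $b_l$. Their sum is $r(i,1)-r(i,2)$ by definition.

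We have $r(i,1)=\dim(\mathfrak m^i+J)/J=a_i+a_{i+1}+\cdots$. The rows $u\in Q_{i+1}\cup Q_{i+2}\cup\cdots$ are independent on the columns of positive degree. Since $F(u\beta)=F\big((u/x_1)\cdot x_1\beta\big)$, the rows $u/x_1$ are independent on the columns of degree at least two. Hence $r(i,2)\ge a_{i+1}+a_{i+2}+\cdots$. ∎

For a monomial $u\in R$ and $0\le b\le n$, let $j_b(u)$ be the least $j>b$ such that $x_j$ divides $u$. If there is none, put $j_b(u)=n$. Define
$$c_b(Q_i)=\binom{b+i}{i+1}+\sum_{u\in Q_i}\big(j_b(u)-b\big).$$

**Lemma 4.5.** *For $i\ge2$ we have*
$$\phi_{i+1}\le c_{b_1}(Q_i)+\dots+c_{b_\tau}(Q_i).$$
*In particular, $\varepsilon_i\le0$ whenever $a_i\le1$.*

*Proof.* Fix $l$ and put $b=b_l$. Let $\gamma e_l$ be free of degree $i+1$. The binomial coefficient in $c_b$ counts all the possible $\gamma$ that involve only $x_1,\dots,x_b$.

For any other $\gamma$, write $\gamma=ux_j$ with $j=j_b(\gamma)$. Then $b<j\le j_b(u)$, and the column $x_je_l$ is not $i$-standard. If $u\notin Q_i$, then $u$ is the smallest monomial of an element of $J$, so the pair $(u,x_je_l)$ is redundant. This is impossible, as $\gamma e_l$ is free. Hence $u\in Q_i$, and the sum in $c_b$ counts the possible pairs $(u,j)$.

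If $a_i=0$, the bound is zero. If $a_i=1$, then $Q_i=\{x_1^i\}$, so $c_0=1$ and $c_1=n$. Since $\sum b_l\le1$, we get $\phi_{i+1}\le n+\tau-1$. ∎

The proof shows that the bound improves by one for each non-free monomial $\gamma e_l$ of degree $i+1$ with $\gamma\in\mathbb C[x_1,\dots,x_{b_l}]$. We will use this twice in §4.3.

### 4.2. Socle dimension different from two

**Proposition 4.6.** *Inequality (4.3) holds if $\tau\ne2$.*

*Proof.* Suppose first that $\tau\ge3$, so that $k\le8$. By (4.2), we have $a\le1$, and $(n,\tau)$ is $(3,3)$, $(3,4)$ or $(4,3)$. The right-hand side of (4.3) is $3$, $6$ or $0$, respectively. All $\varepsilon_i$ are nonpositive by Lemma 4.5.

Now let $\tau=1$. Then $a\le9-n$, and we must show $\sum\varepsilon_i\le\binom n2$. For a given $i$, write $b=b_1\le\min(n,a_i)\le4$. Since $j_b(u)\le n$, Lemma 4.5 gives
$$\varepsilon_i\le\binom{b+i}{i+1}-ba_i\le\binom{b+i}{i+1}-b^2.$$
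The last expression equals $0$ for $b\le1$, equals $i-2$ for $b=2$, and equals $\binom b3$ for $i=2$.

If $a_3\le2$ and $a_4\le1$, it follows that
$$\sum\varepsilon_i\le\binom{\min(n,4)}3+1\le\binom n2.$$
Otherwise $n=3$, and the nonzero terms of $(a_2,a_3,\dots)$ are $(2,2,2)$ or $(3,3)$. In the first case $\sum\varepsilon_i\le0+1+2=3$, as required.

In the second case, three quadratic monomials $\alpha_1<\alpha_2<\alpha_3$ are the smallest monomials of elements $g_1,g_2,g_3\in J$. The elements $g_s$ and $g_te_1$ show that each pair $(\alpha_s,\alpha_te_1)$ is redundant. So five of the fifteen quartic monomials are not free, namely
$$\alpha_1^2<\alpha_1\alpha_2<\alpha_2^2<\alpha_2\alpha_3<\alpha_3^2.$$
Thus $\varepsilon_3\le10-9=1$, and $\sum\varepsilon_i\le2$. ∎

### 4.3. Socle dimension two

**Proposition 4.7.** *Inequality (4.3) holds if $\tau=2$.*

*Proof.* Here $a\le8-n\le5$, and we must show $\sum\varepsilon_i\le2$. We have $a_3\le2$ and $a_i\le1$ for $i\ge4$, so only $\varepsilon_2$ and $\varepsilon_3$ can be positive. If $a_2=5$, then $n=3$, $a_3=0$ and $\phi_3\le20$, so we are done.

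By Theorem 2.3, the remaining sets $Q_i$ with at least two elements are those in the table. The entries $c_b$ come directly from the definition. The last column follows from
$$\varepsilon_i\le c_{b_1}+c_{b_2}-(n+1)a_i,\qquad b_1+b_2\le a_i.$$

| $Q_i$ | range of $n$ | $c_0$ | $c_1$ | $c_2$ | $c_3$ | bound |
|---|---|---|---|---|---|---|
| $x_1^3,\ x_1^2x_2$ | any | $2$ | $n+1$ | $2n+1$ | | $\varepsilon_3\le1$ |
| $x_1^2,\ x_1x_2$ | any | $2$ | $n+1$ | $2n$ | | $\varepsilon_2\le0$ |
| $x_1^2,\ x_1x_2,\ x_1x_3$ | $n\le5$ | $3$ | $n+3$ | $2n+1$ | $3n+1$ | $\varepsilon_2\le1$ |
| $x_1^2,\ x_1x_2,\ x_2^2$ | $n\le5$ | $4$ | $n+2$ | $3n-2$ | $3n+1$ | $\varepsilon_2\le2$ |
| $x_1^2,\ x_1x_2,\ x_2^2,\ x_1x_3$ | $n\le4$ | $5$ | $n+4$ | $3n-1$ | $4n-2$ | $\varepsilon_2\le1$ if $n=3$ |
| $x_1^2,\ x_1x_2,\ x_1x_3,\ x_1x_4$ | $n=4$ | $4$ | $10$ | $11$ | $14$ | see Case 2 |

The table proves the proposition except in two cases.

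*Case 1: $n=3$ and $(a_2,a_3)=(3,2)$.* We may assume $\varepsilon_2=2$. By the table, this forces $b_1+b_2=3$ for $i=2$. Lemma 4.4 then gives $r(2,2)=5-3=2$.

By the proof of that lemma, the rows $x_1^2$ and $x_1x_2$ are independent on the columns of degree at least two. So some $g=x_2^2+\lambda x_1x_2+\mu x_1^2$ satisfies $F(g\,\mathfrak m^2P)=0$. The elements $g$ and $ge_l$ show that $(x_2^2,x_2^2e_l)$ is redundant, so $x_2^4e_l$ is not free for $l=1,2$.

For $i=3$, the bound on $\varepsilon_3$ is positive only if some $b_l$ equals $2$. In that case $x_2^4e_l$ was included in the count. Hence $\varepsilon_3\le0$.

*Case 2: $n=a_2=4$.* Here $a_3=0$, so $F$ vanishes on $\mathfrak m^4P$. We must show $\phi_3\le22$. Consider the block of the Hankel matrix with cubic rows and columns $e_1,e_2$.

Suppose it has rank at most one. Then some column $e_l$ is not $3$-standard, and at most one cubic monomial is standard for $I_F$. For all other cubic monomials $\gamma$, the pair $(\gamma,e_l)$ is redundant. Hence $\phi_3\le20+1$.

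Suppose it has rank two. By Theorem 2.3, the standard cubic monomials of $I_F$ are $x_1^3$ and $x_1^2x_2$. So the block with rows $x_1^2,x_1x_2$ and columns $x_1e_1,x_1e_2$ is invertible. As $r(2,2)=0$, this gives $b_1,b_2\ge1$ for $i=2$. The table now yields $\phi_3\le22$, unless $Q_2$ is its last row and $\{b_1,b_2\}=\{1,3\}$. There the bound is $24$.

In that situation $x_2^2\notin Q_2$. On the columns of positive degree, the row $x_2^2$ is therefore a combination of the rows $x_1^2$ and $x_1x_2$, while the rows of higher degree vanish. By the invertibility above, on the rows $\alpha\ge x_2^2$ every column of degree one is a combination of $x_1e_1$ and $x_1e_2$. So the pairs $(x_2^2,x_2e_l)$ and $(x_2^2,x_3e_l)$ are redundant. For the index $l$ with $b_l=3$, both products were included in the count. Hence $\phi_3\le22$. ∎

This completes the proof of Proposition 4.1.

### 4.4. Proofs of the main theorems

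*Proof of Theorem 1.2.* The ideals
$$\big(x_1^k,\ x_2-h_2(x_1),\ \dots,\ x_n-h_n(x_1)\big),\qquad h_j(0)=0,\quad \deg h_j<k,$$
have socle dimension one and form a family of dimension $(n-1)(k-1)$.

For the upper bound we use induction on $n+k$, noting that $(*)$ survives decreasing $k$ or $\tau$. By Lemma 2.1 we may assume $n\ge3$. We divide the ideals $I\in\mathrm{Hilb}^\tau_k(\mathbb A^n,0)$ into three classes.

*The ideal $I$ is not contained in $\mathfrak m^2$.* Then some $n-1$ of the variables generate $R/I$. So $I$ is given by a point of $\mathrm{Hilb}^\tau_k(\mathbb A^{n-1},0)$ and the image of the remaining variable in the maximal ideal of the quotient. This takes at most $(n-2)(k-1)+(k-1)$ parameters. (This is the invariance of codimension of [BJJM, Proposition A.4].)

*The ideal $I$ is contained in $\mathfrak m^2$ but is not essential.* Choose $z\in(I:\mathfrak m)\setminus\mathfrak m^2$ and put $I'=I+\mathbb Cz$. This is an ideal of colength $k-1$, different from $\mathfrak m$, and $I=I'\cap\mathfrak m^2$. The last equality gives $(I':\mathfrak m)=(I:\mathfrak m)$, so $I'\in\mathrm{Hilb}^\tau_{k-1}(\mathbb A^n,0)$. Since $I'$ determines $I$, this class has dimension at most $(n-1)(k-2)$.

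*The ideal $I$ is essential.* Fix the socle dimension $\sigma\le\tau$. By Proposition 4.1 and Corollary 2.6, the corresponding functionals in $X_k^\sigma$ form a set of dimension at most $(n-1)(k-1)+\sigma k$. By Lemma 2.2, the ideals form a set of dimension at most $(n-1)(k-1)$. ∎

*Proof of Theorem 1.1.* Every nonzero element of $\Lambda$ lies in $X_j^\tau$ for some $1\le j\le k$. Under $(*)$, Theorem 1.2 and Lemma 2.2 give
$$\dim X^\tau_j=(n-1)(j-1)+\tau j\le N,$$
so $\dim\Lambda\le N$. If $(*)$ fails, then $k\ge9$, and Lemma 3.3 gives $\dim\Lambda\le N$. In both cases Proposition 3.2 supplies the map. ∎

### 4.5. Counterexamples

For completeness, we restate in our terms the examples of [JK, §5.4] which show that Theorem 1.2 fails for larger $k$. By Lemma 2.2, it suffices to find a subset of $X^\tau_k$ whose dimension exceeds $(n-1)(k-1)+\tau k$.

**Example 4.8** ($\tau=3$, $k\ge9$). Let $n\geq5$. A general functional on $P/\mathfrak m^3P$ has rank $k=n+4$. These functionals depend on $3\binom{n+2}2$ parameters, an excess of $\binom n2-6>0$.

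**Example 4.9** ($\tau=1$, $k\ge14$). Let $n\geq6$. A general functional on $R/\mathfrak m^4$ has rank $k=2n+2$. These functionals depend on $\binom{n+3}3$ parameters, an excess of $n(n-1)(n-5)/6>0$. Add a quartic part given by evaluating quartic forms at a general point. This raises the rank by one and adds $n$ parameters, so the excess is unchanged.

**Example 4.10** ($\tau=2$, $k=13$). Let $n=5$. A general pair of functionals on $R/\mathfrak m^4$ with proportional cubic parts has rank $13$. Such pairs depend on $36+2\cdot21=78$ parameters, while the expected number is $74$.

## References

[Bar] V. Baranovsky, *The variety of pairs of commuting nilpotent matrices is irreducible*, Transform. Groups 6 (2001), 3–8.

[Bas] R. Basili, *On the irreducibility of commuting varieties of nilpotent matrices*, J. Algebra 268 (2003), 58–80.

[BCLZ] P. Blagojević, F. Cohen, W. Lück, G. Ziegler, *On complex highly regular embeddings and the extended Vassiliev conjecture*, Int. Math. Res. Not. (2016), 6151–6199.

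[Bri] J. Briançon, *Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$*, Invent. Math. 41 (1977), 45–89.

[BJJM] J. Buczyński, T. Januszkiewicz, J. Jelisiejew, M. Michałek, *Constructions of $k$-regular maps using finite local schemes*, J. Eur. Math. Soc. 21 (2019), 1775–1808.

[Eis] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Math. 150, Springer, 1995.

[FR] G.-L. Feng, T. R. N. Rao, *Decoding algebraic-geometric codes up to the designed minimum distance*, IEEE Trans. Inform. Theory 39 (1993), 37–45.

[Gal] A. Galligo, *À propos du théorème de préparation de Weierstrass*, in Lecture Notes in Math. 409, Springer, 1974, 543–579.

[IK] A. Iarrobino, V. Kanev, *Power Sums, Gorenstein Algebras, and Determinantal Loci*, Lecture Notes in Math. 1721, Springer, 1999.

[JK] J. Jelisiejew, H. Keneshlou, *On the construction of $k$-regular maps to Grassmannians via algebras of socle dimension two*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024), 1763–1798; arXiv:2112.14106.

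[MM] M. Michałek, C. Miller, *Examples of $k$-regular maps and interpolation spaces*, Linear Algebra Appl. 530 (2017), 94–108.

[Sak] S. Sakata, *Extension of the Berlekamp–Massey algorithm to $N$ dimensions*, Inform. and Comput. 84 (1990), 207–239.
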